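\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{mainthm}{\sc Theorem}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\numberwithin{equation}{section}

\title{A non-squeezing theorem for the Benjamin--Ono equation\\ on the circle and on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove symplectic non-squeezing for smooth solutions of the Benjamin--Ono equation, on the circle and on the line, for all balls and all times. The equation is ill-posed in its symplectic Hilbert space $\dot H^{-1/2}$, and the proof does not use Gromov's theorem. It gives more than Gromov's inequality: at every non-zero time, every smooth finite-dimensional projection of the image of every ball contains arbitrarily large balls. Hence the middle-dimensional non-squeezing inequalities hold as well.
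\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This paper solves the non-squeezing problem for the Benjamin--Ono equation. We first recall the problem and explain why this equation lies outside the existing theory.

Let $B_r$ be a ball of radius $r$ in $(\R^{2n},\omega)$, and let $P$ be the symplectic projector onto a symplectic plane. By Gromov's theorem \cite{gro85}, every symplectomorphism $\varphi$ satisfies
\[
\mathrm{area}_\omega\bigl(P\varphi(B_r)\bigr)\geq \pi r^2 .
\]
For projections onto subspaces of dimension $2k$ with $1<k<n$, the corresponding bound $\mathrm{vol}_{\omega^k}(P\varphi(B_r))\ge \pi^kr^{2k}$ is false in general \cite{am13}.

Kuksin \cite{kuk95} began the study of Gromov's inequality for Hamiltonian PDEs. There, $\R^{2n}$ is replaced by the \emph{Darboux phase space}, the Hilbert space on which the symplectic form is strongly non-degenerate. He proved the inequality for compact perturbations of linear flows. Later it was established for the cubic Schr\"odinger equation on $\T$, $\R$ and $\R^2$ \cite{bou94,kvz19,kvz21}, for the KdV equation on $\T$ and $\R$ \cite{ckstt05,nte22}, and for the BBM equation \cite{rou10}, among others. These equations are well-posed in their Darboux phase spaces, and the proofs reduce to Gromov's theorem by approximation.

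Abbondandolo and Majer \cite{am15} found a proof which needs no approximation. It applies when the image of the ball is convex and the map and its inverse have bounded derivatives up to order three. Some assumption is necessary, since Abbondandolo \cite{abb26} has recently constructed a symplectomorphism of Hilbert space which squeezes a ball. So the Hamiltonian structure alone does not answer the question for a given equation.

\medskip

The Benjamin--Ono equation is
\begin{equation}\tag{BO}
\partial_t u=\partial_x\bigl(|D|u-u^2\bigr),\qquad D=-i\partial_x ,
\end{equation}
where $u$ is real and $x$ belongs to $M=\T:=\R/2\pi\Z$ or to $M=\R$. We set
\[
\langle f,g\rangle:=\frac1{2\pi}\int_M f\bar g\,dx,\qquad \hat u(\xi):=\frac1{2\pi}\int_M u\,e^{-i\xi x}\,dx .
\]
The equation is Hamiltonian with respect to $\omega(u,v)=\langle u,\partial_x^{-1}v\rangle$. Its Darboux phase space is the real Hilbert space $\HH=\dot H^{-1/2}(M)$, whose elements have mean zero when $M=\T$. The norm
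\[
\|u\|_\HH^2=\sum_{k\ne0}\frac{|\hat u(k)|^2}{|k|}\quad (M=\T),\qquad
\|u\|_\HH^2=\int_\R\frac{|\hat u(\xi)|^2}{|\xi|}\,d\xi\quad (M=\R)
\]
is compatible with $\omega$. By \cite{abfs89}, (BO) defines a flow $\phi_t$ on the dense subspace $\HH^\infty:=\HH\cap\bigcap_q H^q(M)$.

The equation is well-posed in $H^s$ for every $s>-1/2$ \cite{gkt23,klv24}. The exponent $-1/2$ is the scaling-critical one, and G\'erard, Kappeler and Topalov \cite{gkt23} have shown that the periodic flow has no continuous extension to $\HH$. Thus well-posedness fails exactly in the space where the question is posed, and none of the methods above applies. The question itself still makes sense, because one can use smooth data only. We therefore write
\[
B_r(u_*):=\{u\in\HH^\infty \mid \|u-u_*\|_\HH<r\},\qquad u_*\in\HH .
\]
By a \emph{test function} we mean a real smooth function of mean zero if $M=\T$, and a real Schwartz function if $M=\R$. Our main result is the following.

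\begin{mainthm}\label{main}
Let $M=\T$ or $M=\R$. Let $l_1,\dots,l_d$ be linearly independent test functions, and set
\[
\ell(u):=\bigl(\langle u,l_1\rangle,\dots,\langle u,l_d\rangle\bigr).
\]
Then for every $\tau\neq0$, $u_*\in\HH$ and $r>0$, the set $\ell\bigl(\phi_\tau(B_r(u_*))\bigr)$ contains balls of $\R^d$ of arbitrarily large radius.
\end{mainthm}

Suppose that $\HH_0=\mathrm{span}(l_1',\dots,l_d')$ is a symplectic subspace, with symplectic projector $P$. Since $\omega(u,l_i')=\langle u,l_i\rangle$, the maps $P$ and $\ell$ differ by a linear isomorphism. This gives the following consequence.

\begin{maincor}\label{cor}
Let $P$ be the symplectic projector onto a $2k$-dimensional symplectic subspace spanned by derivatives of test functions. For every $\tau\ne0$, $u_*\in\HH$ and $r>0$,
\[
\mathrm{vol}_{\omega^k}\bigl(P\phi_\tau(B_r(u_*))\bigr)=+\infty .
\]
In particular, the Benjamin--Ono flow is non-squeezing: it maps no ball into a cylinder of finite radius over such a plane. On the circle this includes the cylinders $\{|\hat u(j)-z|\le R\}$, $j\geq1$.
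\end{maincor}

The conclusion is specific to the Darboux norm. Small balls of $H^s$ with $s>-1/2$ have small projections, by continuity of the flow.

The closest earlier result that we know is \cite[Theorem 2]{gkt23}, revisited in \cite{gt23}. It gives a sequence of periodic data tending to $0$ in $\HH$, for which the first Fourier coefficient of the solution does not tend pointwise to $0$ on any time interval. Theorem \ref{main} implies that at each prescribed time, and near each datum, every smooth observable is unbounded, on the line as well as on the circle.

\medskip

The proof uses the Lax operator of (BO). A very negative, well isolated eigenvalue, of size $N\gg1$, describes a soliton of width $1/N$. We show that the position of this soliton, seen as a Hamiltonian function, generates a vector field of norm $O(1/N)$ in $\HH$. The flow of this vector field changes the speed of the soliton and leaves all other eigenvalues and all angle variables fixed. Therefore the position of the soliton at time $\tau$ can be prescribed by an almost invisible change of the datum. Smooth observables see the soliton as a point mass of fixed weight. Finally, every ball of $\HH$ contains data with as many such solitons as we wish. The rest of the solution never has to be described, since it cancels in an exact identity.

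Section \ref{s1} recalls the Birkhoff coordinates of G\'erard and Kappeler \cite{gk21}, which are the main result that we quote. Section \ref{s2} contains the estimates on solitons, and Section \ref{s3} constructs the data. Theorem \ref{main} is proved in Sections \ref{s4} and \ref{s5}.

Three ideas come from earlier work. That data which are small in $\HH$ can have very negative eigenvalues, because of a logarithmic divergence, is the mechanism of \cite{gkt23}. Eigenvalues and soliton positions are used as conjugate variables, for pure multi-solitons, in \cite{sun21}. Reaching the line through long circles is the strategy of \cite{kvz19,nte22}.

We close with the limits of the result. It concerns one equation and relies on its integrability. It does not address the abstract question, asked in \cite{abb26}, about symplectomorphisms with bounded derivatives. We do not treat projections onto non-smooth subspaces, and we do not prove that the projections in Theorem \ref{main} fill all of $\R^d$.

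\section{Birkhoff coordinates and two Hamiltonian flows}\label{s1}

Until the end of Section \ref{s4} all solutions are defined on $\T$. We denote by $\|\cdot\|$ the norm associated to $\langle\cdot,\cdot\rangle$, and by $L^2_0$ the space of real $L^2$ functions of mean zero. Let $L^2_+$ be the Hardy space, $\Pi$ the orthogonal projector onto it, and $S$ the multiplication by $e^{ix}$ on $L^2_+$. The Lax operator of $u\in L^2_0$ is
\[
L_u:=D-T_u,\qquad T_uh:=\Pi(uh).
\]
It is self-adjoint on $L^2_+$, with domain $H^1\cap L^2_+$. The Hamiltonian vector field of a function $F$ is $\partial_x\nabla F$, and $\{F,G\}$ is the derivative of $G$ along it. The following facts are proved in \cite{gk21}; see also \cite[Section 2]{gkt23}.

\begin{thm}\label{GK}
Let $u\in L^2_0$.
\begin{enumerate}
\item[(i)] The spectrum of $L_u$ consists of simple eigenvalues $\lambda_0<\lambda_1<\dots$, and $\gamma_n:=\lambda_n-\lambda_{n-1}-1\ge0$ for $n\geq 1$. Moreover,
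\begin{equation}\label{comm}
L_uSh=SL_uh+Sh-\langle Sh,u\rangle 1 .
\end{equation}
\item[(ii)] The following formulas hold:
\begin{gather}
\lambda_n=n-\sum_{k>n}\gamma_k,\qquad \|u\|^2=2\sum_{n\ge1}n\gamma_n,\label{trace}\\
\langle (L_u+z)^{-1}1,1\rangle=\frac1{\lambda_0+z}\prod_{n\ge1}\frac{\lambda_{n-1}+1+z}{\lambda_n+z}.\label{prod}
\end{gather}
\item[(iii)] There is a unique orthonormal basis of eigenfunctions $(f_n)$ with $\langle1,f_0\rangle>0$ and $\langle f_{n+1},Sf_n\rangle>0$. For $n\ge1$, $\langle 1,f_n\rangle$ vanishes if and only if $\gamma_n$ does. Set $\theta_n:=\arg\langle1,f_n\rangle$ and $\zeta_n:=\sqrt{\gamma_n}\,e^{i\theta_n}$. Then $u\mapsto(\zeta_n)_{n\ge1}$ is a homeomorphism onto $\{\sum n|\zeta_n|^2<\infty\}$. The functions $\zeta_n$ are real analytic, have gradients in $H^1$, and satisfy
\[
\{\zeta_n,\bar\zeta_k\}=-i\delta_{nk},\qquad \{\zeta_n,\zeta_k\}=0 .
\]
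\item[(iv)] The flow $\phi_t$ maps $\zeta_n$ to $e^{it\Omega_n}\zeta_n$, where
\[
\Omega_n=n^2-2\sum_{k\ge1}\min(n,k)\gamma_k=\sum_{j<n}(2\lambda_j+1).
\]
\end{enumerate}
\end{thm}

Let $R_n$ be the inverse of $L_u-\lambda_n$ on $f_n^\perp$, extended by $R_nf_n=0$. By first order perturbation theory,
\begin{equation}\label{pert}
\nabla\lambda_n=-|f_n|^2,\qquad df_n[v]=R_n\Pi(vf_n),
\end{equation}
where the second formula holds up to an infinitesimal change of phase. Now $\theta_n$ is the argument of
\[
\langle1,f_n\rangle\langle f_n,Sf_{n-1}\rangle\cdots\langle f_1,Sf_0\rangle\langle f_0,1\rangle,
\]
and this product does not depend on the phases of the eigenfunctions. Hence the gradients of $\lambda_n$, and of $\theta_n$ on $\{\gamma_n>0\}$, are finite sums of products of two $H^1$ functions which depend smoothly on $u$. The Hamiltonian vector fields of these functions are therefore locally Lipschitz on $L^2_0$, and have local flows.

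Assume that $\gamma_{j+1}>0$, and that $\gamma_j>0$ if $j\ge1$. Apply \eqref{comm} to $f_j$ and take the inner product with $f_j$ and with $f_{j+1}$. Eliminating $\langle Sf_j,u\rangle$ gives
\[
\langle Sf_j,f_j\rangle=-\gamma_{j+1}\langle Sf_j,f_{j+1}\rangle\frac{\langle1,f_j\rangle}{\langle1,f_{j+1}\rangle}\neq 0.
\]
We define the \emph{centre} of the eigenvalue $\lambda_j$ as the point
\begin{equation}\label{centre}
x_j:=\arg\langle Sf_j,f_j\rangle=\pi+\theta_j-\theta_{j+1}\in\T,\qquad \theta_0=0 .
\end{equation}
By Theorem \ref{GK} (iv), it moves along $\phi_t$ with the constant speed
\begin{equation}\label{speed}
\dot x_j=-2\lambda_j-1 .
\end{equation}

\begin{lem}\label{flows}
The flow of $-x_j$ increases $\lambda_j$ with unit speed, and fixes the other eigenvalues and all the angles $\theta_n$. The flow of $\lambda_j$ fixes all the eigenvalues and the angles $\theta_n$ with $n\le j$, and decreases the other angles with unit speed. In particular, it increases $x_j$ with unit speed and fixes the other centres.
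\end{lem}

\begin{proof}
By Theorem \ref{GK} (iii), the flow of $\theta_n$ decreases $\gamma_n$ with unit speed and fixes the other $\gamma_k$ and all the angles. The first claim follows from \eqref{centre} and \eqref{trace}.

The same observation and \eqref{trace} show that $\{\theta_n,\lambda_j\}$ equals $1$ for $n>j$ and $0$ for $n\le j$. The flow of $\gamma_n$ preserves every $\gamma_k$, so $\{\gamma_n,\lambda_j\}=0$. The second claim follows from the skew-symmetry of the bracket.
\end{proof}

Let $\mathcal J$ be a finite set of indices and let $s,\sigma\in\R^{\mathcal J}$. We denote by $\Theta_s$ the composition of the flows of the functions $-x_j$ at times $s_j$, and by $\Psi_\sigma$ that of the flows of the functions $\lambda_j$ at times $\sigma_j$. The map $\Theta_s$ increases $\Omega_n$ by $2\sum_{j<n}s_j$. Comparing Birkhoff coordinates, we obtain the identity
\begin{equation}\label{twist}
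\phi_t\circ\Theta_s=\Theta_s\circ\Psi_{-2ts}\circ\phi_t ,
\end{equation}
wherever both sides are defined.

\section{Deep eigenvalues}\label{s2}

Let $N\ge1$. We use the norms
\[
|h|_q:=\sum_{i=0}^qN^{-i}\|D^ih\|,\qquad \|h\|_{1/2}:=\Bigl(\sum_k|k||\hat h(k)|^2\Bigr)^{1/2}.
\]
From $\|h\|_\infty^2\lesssim\|h\|^2+\|h\|\|Dh\|$ and from interpolation we get, for $q\ge1$,
\begin{equation}\label{sob}
\|h\|_\infty+\|h\|_{1/2}\lesssim N^{1/2}|h|_1,\qquad |hk|_q\lesssim N^{1/2}|h|_q|k|_q .
\end{equation}
If $q\geq0$ and $|u|_q\lesssim N^{1/2}$, then
\begin{equation}\label{ell}
|h|_{q+1}\ \asymp\ |h|_q+N^{-1}|L_uh|_q .
\end{equation}
For $q\geq1$ this follows from \eqref{sob}. For $q=0$ it follows from the bound $\|u\|\|h\|_\infty\le\frac12\|Dh\|+O(N)\|h\|$.

We say that the eigenvalue $\lambda_j$ of $L_u$ is \emph{$(N,C)$-deep} if
\[
\|u\|^2\le CN,\qquad N/C\le-\lambda_j\le CN,\qquad |\lambda_j-\lambda_n|\ge N/C\quad\forall n\ne j .
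\]
In the rest of this section $N$ is large with respect to $C$, so the centre $x_j$ is defined. The implicit constants do not depend on $N$ or $u$. The next lemma is the key estimate.

\begin{lem}\label{key}
If $\lambda_j$ is $(N,C)$-deep, then $|\langle1,f_j\rangle|\lesssim N^{-1/2}$ and
\begin{align}
\int_{\dist(x,x_j)>\delta}|f_j|^2\,dx&\lesssim\frac1{N\delta}\qquad\forall\delta>0,\label{conc}\\
\|\partial_x\nabla x_j\|_\HH&\lesssim\frac1N .\label{grad}
\end{align}
\end{lem}

\begin{proof}
We drop the indices $j$ and $u$ from $f_j,\lambda_j,R_j,L_u$. Since $L1=-\Pi u$, we have $\lambda\langle1,f\rangle=-\langle u,f\rangle$, which gives the first claim. By \eqref{ell} and the isolation of $\lambda$,
\begin{equation}\label{res}
|f|_1\lesssim1,\qquad |Rh|_1\lesssim N^{-1}\|h\| .
\end{equation}
Set
\[
c:=\langle Sf,f\rangle,\qquad g:=Sf-cf,\qquad b:=\lambda^{-1}\langle Sf,u\rangle,\qquad g_1:=g-b .
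\]
Then $g\perp f$ and $|b|\lesssim N^{-1/2}$. By \eqref{comm},
\[
(L-\lambda)g_1=Sf+b\,\Pi u ,
\]
and the right-hand side has norm $O(1)$. Moreover, $\langle g_1,f\rangle=-b\langle1,f\rangle=O(N^{-1})$. Therefore
\begin{equation}\label{g}
(e^{ix}-c)f=b+g_1,\qquad \|g_1\|\lesssim N^{-1},\qquad 1-|c|^2=\|g\|^2\lesssim N^{-1}.
\end{equation}
In particular $|c|\ge1/2$, so $|e^{ix}-c|\gtrsim\dist(x,x_j)$. The integral in \eqref{conc} is then $O((N\delta)^{-1}+(N\delta)^{-2})$. As it is also at most $2\pi$, \eqref{conc} follows.

Now set $g_2:=S^*f-\bar cf$. By \eqref{pert},
\[
dc[v]=\langle vf,Rg_2\rangle+\langle Rg,vf\rangle,\qquad\text{that is,}\qquad \nabla c=f\,\overline{Rg_2}+\bar f\,Rg .
\]
Using $S^*S=I$ and $S^*1=0$ we find
\[
g_2=S^*(f-\bar cSf)=(1-|c|^2)S^*f-\bar c\,S^*g_1 .
\]
So $\|g_2\|\lesssim N^{-1}$ by \eqref{g}, and $|Rg_2|_1\lesssim N^{-2}$ by \eqref{res}. Applying $R$ to the identity $(L-\lambda)1=-\Pi u-\lambda$ gives
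\[
R1=-\lambda^{-1}\bigl(1-\langle1,f\rangle f+R\Pi u\bigr).
\]
Hence $Rg=bR1+Rg_1=-b/\lambda+h$, where $|b/\lambda|\lesssim N^{-3/2}$ and $|h|_1\lesssim N^{-2}$. By \eqref{sob} we conclude that $|\nabla c|_1\lesssim N^{-3/2}$, and so $\|\nabla c\|_{1/2}\lesssim N^{-1}$. Since $\nabla x_j=\mathrm{Im}(\nabla c/c)$ and $\|\partial_xh\|_\HH=\|h\|_{1/2}$, this proves \eqref{grad}.
\end{proof}

Assume now that $\lambda_j(u)$ is $(N,C)$-deep for every $j$ in a set $\mathcal J$ of $m$ indices, and let $|s_j|\le N/(4C)$. By Lemma \ref{flows} and \eqref{trace}, these eigenvalues remain $(N,C')$-deep along the flows which define $\Theta_s$, $\Psi_\sigma$ and $\phi_t$, with $C'=C'(C,m)$. The proof above shows that the vector fields of $x_j$ and $\lambda_j$ stay bounded in $L^2$. So $\Theta_s$ and $\Psi_\sigma$ are defined at all these points, and \eqref{grad} gives
\begin{equation}\label{cheap}
\|\Theta_su-u\|_\HH\lesssim|s|/N .
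\end{equation}

\begin{lem}\label{smooth}
In this situation, assume that $|u|_q\le C_qN^{1/2}$ for every $q\geq 0$. Then $\Theta_su$ is smooth, and $|\phi_t\Theta_su|_q\le C_q'N^{1/2}$ for all $t$ and $q$. The constants $C_q'$ depend only on $C$, $m$ and the $C_q$.
\end{lem}

\begin{proof}
Consider the moments
\[
M_p(u):=\sum_n\lambda_n^{2p}|\langle1,f_n\rangle|^2=\|L_u^{p-1}\Pi u\|^2,\qquad p\geq 1 .
\]
By \eqref{ell} and induction on $q$, the family of bounds $|u|_q\lesssim N^{1/2}$, $q\ge0$, is equivalent to the family $M_p(u)\lesssim N^{2p-1}$, $p\ge1$.

The weight $|\langle1,f_n\rangle|^2$ is the residue of \eqref{prod} at $z=-\lambda_n$. Hence it is preserved by $\phi_t$. The map $\Theta_s$ multiplies \eqref{prod} by
\[
\prod_{j\in\mathcal J}\frac{\lambda_j+s_j+1+z}{\lambda_j+s_j+z}\cdot\frac{\lambda_j+z}{\lambda_j+1+z},
\]
which equals $1+O(N^{-1})$ at $z=-\lambda_n$ when $n\notin\mathcal J$. The indices in $\mathcal J$ contribute $O(N^{2p-1})$ to $M_p(\Theta_su)$, by Lemma \ref{key}. Thus $M_p(\Theta_su)\lesssim N^{2p-1}$.
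\end{proof}

\section{Small data with many deep eigenvalues}\label{s3}

For a real even function $\chi\in C^\infty_c(\R\setminus\{0\})$, consider the self-adjoint operator
\[
(A_\chi F)(\xi):=\xi F(\xi)-\int_0^\infty\chi(\xi-\eta)F(\eta)\,d\eta
\]
on $L^2(\R_+)$. It is a Lax operator on the line, written in Fourier variables. The integral term is bounded and relatively compact, so the negative spectrum of $A_\chi$ is discrete.

\begin{lem}\label{profile}
There are functions $\chi$ with $\int\chi^2/|\xi|\,d\xi$ arbitrarily small such that $A_\chi$ has a simple negative eigenvalue.
\end{lem}

\begin{proof}
Let $K\geq e^3$ and $g:=2/\log K$. Choose $0\le\chi\le g$, supported in $1\le|\xi|\le2K$ and equal to $g$ on $2\le|\xi|\le K$. Then $\int\chi^2/|\xi|\le2g^2\log(2K)$, which tends to zero as $K\to\infty$. For $F(\xi)=\xi^{-1}\mathbf 1_{[1,K]}(\xi)$ we have $\iint_{|\xi-\eta|<2}F(\xi)F(\eta)\le4$. Hence
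\[
\int_0^\infty F\,A_\chi F\,d\xi\le\log K-g(\log^2K-4)<0 ,
\]
and there is an eigenvalue $\mu<0$.

Simplicity is known \cite{wu16}, and here is a short proof. An eigenfunction $F$ belongs to $H^1(\R_+)$, and $F'$ lies in the domain of $A_\chi$. Differentiating the eigenvalue equation gives
\[
(A_\chi-\mu)F'=-F+F(0)\chi .
\]
If $F(0)=0$, pairing with $F$ shows that $F=0$. So $F\mapsto F(0)$ is injective on the eigenspace.
\end{proof}

Fix $m\geq 1$ and $\epsilon>0$. Take $\chi$ and $\mu$ as in the lemma, with $\int\chi^2/|\xi|<(\epsilon/m)^2$. Choose distinct numbers $\rho_1,\dots,\rho_m$ close to $1$, and set
\[
\chi_j:=\chi(\cdot/\rho_j),\qquad A_j:=A_{\chi_j},\qquad \mu_j:=\rho_j\mu .
\]
The operator $A_j$ is unitarily equivalent to $\rho_jA_\chi$. If the $\rho_j$ are close enough to $1$, there is $\delta>0$ with the following property: the interval $W_j:=[\mu_j-\delta,\mu_j+\delta]$ lies in $(-\infty,0)$, meets the spectrum of $A_j$ only at the simple eigenvalue $\mu_j$, and does not meet the spectrum of $A_i$ for $i\ne j$. Let $\Phi_j$ be a unit eigenfunction of $A_j$ for $\mu_j$.

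Given $N$ and points $y_1,\dots,y_m\in\T$, define
\begin{equation}\label{w}
w_j(x):=\sum_{k\in\Z}\chi_j(k/N)\,e^{ik(x-y_j)},\qquad w:=w_1+\dots+w_m .
\end{equation}
Then $\|w\|_\infty\lesssim N$ and $|w|_q\lesssim N^{1/2}$ for every $q$. By convergence of Riemann sums, $\|w\|_\HH<\epsilon$ for $N$ large.

\begin{prop}\label{data}
There is $C=C(m,\epsilon)$ with the following property. Consider a sequence along which $N\to\infty$ and $N\dist(y_i,y_j)\to\infty$ for $i\neq j$, and functions $b\in L^2_0$ with $\|b\|^2\le N$ and $\|b\|_\infty=o(N)$. Then, eventually, $L_{b+w}$ has $(N,C)$-deep eigenvalues $\lambda_{n_1},\dots,\lambda_{n_m}$ such that
\[
\lambda_{n_j}=N(\mu_j+o(1)),\qquad \dist(x_{n_j},y_j)\le C/N .
\]
\end{prop}

\begin{proof}
Set $u:=b+w$. Define isometries $I_j:L^2_+\to L^2(\R_+)$ by
\[
(I_jf)(\xi):=N^{1/2}\hat f(k)e^{iky_j}\qquad\text{for } k\le N\xi<k+1 .
\]
Then $I_jI_j^*$ tends strongly to the identity. If $F\in C^1_c(0,\infty)$, summation by parts gives $|I_j^*F(x)|\lesssim N^{-1/2}/\dist(x,y_j)$. By density, for every $F\in L^2(\R_+)$,
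\begin{equation}\label{tight}
\lim_{\varrho\to\infty}\limsup_{N\to\infty}\int_{\dist(x,y_j)>\varrho/N}|I_j^*F|^2\,dx=0 .
\end{equation}
In particular, $I_iI_j^*$ tends weakly to zero for $i\ne j$.

Let $\alpha_N\to\alpha<0$ and write $[\xi]:=\lfloor N\xi\rfloor/N$. We have
\[
(D-N\alpha_N)^{-1}T_{w_i}=I_i^*K_i^NI_i ,
\]
where $K_i^N$ is the integral operator with kernel $\chi_i([\xi]-[\eta])/([\xi]-\alpha_N)$. By dominated convergence, $K_i^N$ converges in the Hilbert--Schmidt norm to the operator $K_i$ with kernel $\chi_i(\xi-\eta)/(\xi-\alpha)$. Since $\|b\|_\infty=o(N)$,
\begin{equation}\label{E}
E:=I-(D-N\alpha_N)^{-1}T_u=I-\sum_iI_i^*K_iI_i+o(1)
\end{equation}
in operator norm. The fixed vectors of $K_i$ form the kernel of $A_i-\alpha$.

Let $f$ be unit eigenfunctions of $L_u$ with eigenvalues $N\alpha_N$, where $\alpha_N\in W_j$. Along a subsequence, $\alpha_N\to\alpha$ and $I_if\rightharpoonup F_i$. From $Ef=0$ and the compactness of $K_i$ we get
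\[
f=\sum_iI_i^*K_iF_i+o(1).
\]
Applying $I_i$ and taking weak limits gives $F_i=K_iF_i$. Not all the $F_i$ vanish, so the choice of $W_j$ forces $\alpha=\mu_j$ and
\begin{equation}\label{shape}
f=z\,I_j^*\Phi_j+o(1),\qquad |z|=1 .
\end{equation}
Two orthogonal functions cannot both have this form. Hence $NW_j$ eventually contains at most one eigenvalue, and such an eigenvalue equals $N(\mu_j+o(1))$.

Suppose that $NW_j$ contains no eigenvalue along a subsequence, and take $\alpha_N=\mu_j$. Then
\[
E^{-1}=I+(L_u-N\mu_j)^{-1}T_u
\]
is uniformly bounded, because $\|u\|_\infty\lesssim N$. But \eqref{E} gives $EI_j^*\Phi_j\to0$, while $\|I_j^*\Phi_j\|\to1$. This is a contradiction.

So $NW_j$ eventually contains exactly one eigenvalue $\lambda_{n_j}$, and it is $(N,C)$-deep for a suitable $C$. By \eqref{shape} and \eqref{tight}, more than half of the mass of $|f_{n_j}|^2$ lies within distance $O(1/N)$ of $y_j$. By \eqref{conc}, the same is true with $x_{n_j}$ in place of $y_j$. The last claim follows.
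\end{proof}

\section{The proof of Theorem \ref{main} on the circle}\label{s4}

We prove a statement which also covers long circles, after these are rescaled to $\T$. Fix $\tau$, $u_*$, $r$ and $l=(l_1,\dots,l_d)$ as in Theorem \ref{main}, and a radius $R>0$. By density we may assume that $u_*$ is a trigonometric polynomial if $M=\T$, and that $\hat u_*\in C_c^\infty(\R\setminus\{0\})$ if $M=\R$.

Let $\nu$ be a large number. We call $\kappa$ \emph{admissible} if $\kappa=1$ in the case $M=\T$, and if $0<\kappa\le\nu^{-2}$ in the case $M=\R$. We set
\[
N:=\nu/\kappa,\qquad t:=\kappa^2\tau .
\]
If $M=\T$, put $u_*^\kappa:=u_*$ and $l^\kappa:=l$. If $M=\R$, put
\[
u_*^\kappa(x):=\frac1\kappa\sum_{n\in\Z}u_*\Bigl(\frac{x+2\pi n}\kappa\Bigr),\qquad l^\kappa(x):=\sum_{n\in\Z}l\Bigl(\frac{x+2\pi n}\kappa\Bigr).
\]
Let $\ell^\kappa(u):=\langle u,l^\kappa\rangle\in\R^d$. In what follows, constants do not depend on $\nu$ or $\kappa$, and $o(\cdot)$ refers to $\nu\to\infty$, uniformly in admissible $\kappa$. The function $u_*^\kappa$ has mean zero, and
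\begin{equation}\label{per}
\begin{gathered}
\|u_*^\kappa\|_\infty\lesssim\kappa^{-1},\qquad |u_*^\kappa|_q\lesssim\kappa^{-1/2},\\
\|\partial_x^il^\kappa\|_\infty\lesssim\kappa^{-i},\qquad \|l^\kappa\|_{1/2}\lesssim1,\qquad l^\kappa(\kappa a)=l(a)+o(1),
\end{gathered}
\end{equation}
where the last formula is uniform for $a$ in bounded sets.

\begin{prop}\label{core}
If $\nu$ is large enough, then for every admissible $\kappa$ there is a set $\mathcal U_\kappa\subset\HH^\infty(\T)$ such that:
\begin{enumerate}
\item[(i)] $\|u-u_*^\kappa\|_\HH\le r/2$ for every $u\in\mathcal U_\kappa$;
\item[(ii)] $|\phi_{t'}u|_q\le C_qN^{1/2}$ for all $u\in\mathcal U_\kappa$, $t'\in\R$ and $q\ge0$;
\item[(iii)] $\ell^\kappa(\phi_t(\mathcal U_\kappa))$ contains a closed ball of radius $R$.
\end{enumerate}
\end{prop}

\begin{proof}
No non-trivial linear combination of the $l_i$ is constant. So there is a point $z^0\in\R^d$ such that $l'(z^0_1),\dots,l'(z^0_d)$ is a basis of $\R^d$. The map
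\[
G(z):=l(z_1)+\dots+l(z_d)
\]
then has a continuous local inverse on the closed ball of some radius $2\rho$ about $G(z^0)$. Choose an integer $p\geq R/\rho$, and apply Section \ref{s3} with $m:=pd$ and $\epsilon:=r/4$.

\emph{The reference solution.} If $M=\T$, let $y_1,\dots,y_m$ be any fixed distinct points. If $M=\R$, let
\[
y_j:=2tN\mu_j=2\tau\mu_j\,\nu^2/N .
\]
In the second case $y_j\to0$, because $\nu^2/N=\kappa\nu\le1/\nu$. Hence $N\dist(y_i,y_j)\to\infty$ in both cases. By \eqref{per}, Proposition \ref{data} applies to $b=u_*^\kappa$. Thus $u^0:=u_*^\kappa+w$ has $m$ deep eigenvalues, and we let $\mathcal J=\{n_1,\dots,n_m\}$.

By \eqref{speed}, the centres of $\phi_tu^0$ have real representatives
\[
X_j\equiv x_{n_j}(u^0)-t\bigl(2\lambda_{n_j}(u^0)+1\bigr)\pmod{2\pi}\qquad\text{with}\qquad X_j=o(|t|N).
\]
Indeed, for $M=\T$ we may take $|X_j|\le\pi$. For $M=\R$ this follows from the choice of $y_j$, from Proposition \ref{data}, and from $1/N=o(|t|N)$. Set
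\[
s^0:=X/(2t)=o(N),\qquad v:=\phi_t\Theta_{s^0}u^0 .
\]
By \eqref{speed} and Lemma \ref{flows}, the $m$ centres $x_{n_j}(v)$ are all equal to $0$.

\emph{Moving the solitons.} For $a$ in a fixed bounded subset of $\R^m$, set
\[
u^a:=\Theta_{s^0-\kappa a/(2t)}\,u^0 .
\]
We have $\kappa|a|/|t|\lesssim N/\nu$. So \eqref{cheap} gives $\|u^a-u^0\|_\HH=o(1)$, and $u^a$ satisfies (i). By Lemma \ref{smooth}, it is smooth and satisfies (ii). By \eqref{twist},
\[
\phi_tu^a=\Theta_{-\kappa a/(2t)}\Psi_{\kappa a}v .
\]
Since $\ell^\kappa$ is uniformly bounded on $\HH$, another use of \eqref{cheap} yields
\begin{equation}\label{e1}
\ell^\kappa(\phi_tu^a)=\ell^\kappa(\Psi_{\kappa a}v)+O(1/\nu).
\end{equation}

The Hamiltonian vector field of $\lambda_n$ is $-\partial_x|f_n|^2$. The derivative of $\ell^\kappa$ along it is $\langle|f_n|^2,(l^\kappa)'\rangle$. For $n\in\mathcal J$, we apply \eqref{conc} with $\delta=\kappa\nu^{-1/2}$ and use \eqref{per} to get
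\[
\bigl|\langle|f_n|^2,(l^\kappa)'\rangle-(l^\kappa)'(x_n)\bigr|\lesssim\frac{\delta}{\kappa^2}+\frac1{\kappa N\delta}\lesssim\frac1{\kappa\,\nu^{1/2}} .
\]
Along this flow $x_n$ moves with unit speed and the other centres stay fixed. Integrating over the $m$ flows, for the times $\kappa a_j$, we obtain
\[
\ell^\kappa(\Psi_{\kappa a}v)=\ell^\kappa(v)+\sum_{j=1}^m\bigl(l^\kappa(\kappa a_j)-l^\kappa(0)\bigr)+O(\nu^{-1/2}).
\]
Together with \eqref{e1} and \eqref{per}, this gives
\begin{equation}\label{e2}
\ell^\kappa(\phi_tu^a)=Y+\sum_{j=1}^ml(a_j)+o(1),
\end{equation}
where the vector $Y:=\ell^\kappa(v)-m\,l^\kappa(0)$ does not depend on $a$.

\emph{Conclusion.} For $\eta\in\R^d$ with $|\eta|\le2\rho$, let $z:=G^{-1}(G(z^0)+\eta)$. Let $a(\eta)\in\R^m$ be the vector in which each coordinate of $z$ is repeated $p$ times, and let $\mathcal U_\kappa$ be the set of all the $u^{a(\eta)}$. By \eqref{e2}, the continuous map
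\[
F(\eta):=p^{-1}\bigl(\ell^\kappa(\phi_tu^{a(\eta)})-Y\bigr)-G(z^0)
\]
satisfies $|F(\eta)-\eta|\le\rho$ when $\nu$ is large. If $|y|\le\rho$, the map $\eta\mapsto y+\eta-F(\eta)$ sends the closed ball of radius $2\rho$ into itself. By Brouwer's theorem, $y$ lies in the image of $F$. Hence $\ell^\kappa(\phi_t(\mathcal U_\kappa))$ contains a closed ball of radius $p\rho\ge R$.
\end{proof}

When $M=\T$ we have $\kappa=1$ and $t=\tau$, so Proposition \ref{core} proves Theorem \ref{main} in this case.

\section{The proof of Theorem \ref{main} on the line}\label{s5}

Let $M=\R$. We fix one value of $\nu$ for which Proposition \ref{core} holds, and let $\kappa$ tend to zero. For $u\in\mathcal U_\kappa$, the function
\[
U^\kappa(t,x):=\kappa\,(\phi_{\kappa^2t}u)(\kappa x)
\]
is a solution of (BO) with period $2\pi/\kappa$ in $x$. By Proposition \ref{core} (ii),
\begin{equation}\label{unif}
\int_{-\pi/\kappa}^{\pi/\kappa}|\partial_x^qU^\kappa(t,x)|^2\,dx\lesssim(\kappa N)^{2q+1}=\nu^{2q+1}\qquad\forall t\in\R,\ q\ge0 .
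\end{equation}
Using the equation, we see that all derivatives of $U^\kappa$ are bounded uniformly in $\kappa$. Unfolding the periodization gives
\begin{equation}\label{unfold}
\ell^\kappa(\phi_{\kappa^2\tau}u)=\frac1{2\pi}\int_\R U^\kappa(\tau,x)\,l(x)\,dx .
\end{equation}
In particular, the centres $Z_\kappa$ of the balls in Proposition \ref{core} (iii) are bounded. We choose a sequence $\kappa\to0$ along which $Z_\kappa$ converges to some $Z\in\R^d$.

Let $|y|\le R$. For each $\kappa$ in the sequence, choose $u\in\mathcal U_\kappa$ for which \eqref{unfold} equals $Z_\kappa+y$. Along a subsequence, $U^\kappa$ converges in $C^\infty_{\mathrm{loc}}(\R^2)$ to a function $U$. By \eqref{unif}, $U$ belongs to $L^\infty(\R,H^q(\R))$ for every $q$. By dominated convergence, $\ell(U(\tau))=Z+y$.

We check that $U$ solves (BO). If $g$ is a real Schwartz function, then $|D|g'$ is integrable and
\[
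\frac d{dt}\int_\R U^\kappa g\,dx=-\int_\R U^\kappa\,|D|g'\,dx+\int_\R(U^\kappa)^2g'\,dx .
\]
The time-integrated form of this identity passes to the limit. Solutions which are bounded in $H^2(\R)$ are unique, by the $L^2$ energy estimate for the difference of two solutions. So $U$ is the solution with initial datum $U(0)$.

It remains to locate this datum. Define $g^\kappa$ from $g$ in the same way as $l^\kappa$ from $l$. Its Fourier coefficients are $\kappa\hat g(\kappa k)$, so
\[
\|g^\kappa\|_{1/2}^2\longrightarrow\int_\R|\xi||\hat g(\xi)|^2\,d\xi .
\]
By Proposition \ref{core} (i), $|\langle u-u_*^\kappa,g^\kappa\rangle|\le\frac r2\|g^\kappa\|_{1/2}$. Unfolding as in \eqref{unfold} and taking the limit, we obtain
\[
|\langle U(0)-u_*,g\rangle|\le\frac r2\Bigl(\int_\R|\xi||\hat g(\xi)|^2\,d\xi\Bigr)^{1/2}.
\]
By duality, $\|U(0)-u_*\|_\HH\le r/2$, and so $U(0)\in B_r(u_*)$. We have shown that $\ell(\phi_\tau(B_r(u_*)))$ contains the closed ball of radius $R$ about $Z$. Since $R$ is arbitrary, Theorem \ref{main} is proved. \qed

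\end{document}
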